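# A Few Passes Do Not Suffice for Approximate Graph Coloring

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well the chromatic number of an $n$-vertex graph can be estimated in several passes over a stream of its edges. Assadi, Sundaresan, and Yazdanyar [ASY25] proved that in one pass, telling $\chi\le q$ from $\chi\ge 2^{\Omega(q)}$ takes $n^{2-o(1)}$ space. They also showed that this bound collapses with more passes, and asked what multi-pass algorithms can achieve, even with two or three passes. To our knowledge, no superlinear lower bound was known for two passes and any gap larger than $q$ versus $q^2$.

We show that for near-linear space the exponential gap survives any constant number of passes. For all constants $p$ and $q$ with $q$ large enough, a randomized $p$-pass algorithm needs $n^{1+\Omega(1)}$ space to tell $q$-colorable graphs from graphs containing a clique of size $2^{\Omega(q/p)}$. Moreover, a semi-streaming algorithm needs $\Omega(\log\log n)$ passes to approximate the chromatic number to within any fixed polynomial. Both bounds follow from a multi-party round-elimination argument in which each additional round adds only a fixed number of colors to the colorable instances.

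## 1 Introduction

In the graph streaming model, the edges of an $n$-vertex graph $G$ arrive in an adversarial order, and an algorithm reads them in one or more passes. The algorithm is *semi-streaming* if it uses $n\cdot\mathrm{polylog}(n)$ bits [FKMSZ05]. Running time is not restricted. This paper concerns the following question: for which $q<Q$ can such an algorithm distinguish $\chi(G)\le q$ from $\chi(G)\ge Q$?

Bipartiteness can be decided in one semi-streaming pass [FKMSZ05], whereas deciding 3-colorability in $p$ passes takes $\Omega(n^2/p)$ space [ACKP21]. For larger gaps, Cormode, Dark, and Konrad [CDK19] proved a nearly quadratic one-pass lower bound for $Q=\Omega(q^2)$ and polylogarithmic $q$. Assadi, Sundaresan, and Yazdanyar [ASY25] then took up the question systematically, with an emphasis on constant or polylogarithmic $q$. Their main theorem is that one pass requires $n^{2-o(1)}$ space even for $Q=2^{\Omega(q)}$, as long as $q=o(\sqrt{\log n})$.

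Additional passes change the picture. A sampling algorithm from [ASY25] distinguishes $\chi\le q$ from $\chi>q^c$ with $\widetilde O(n^{1+1/c})$ space and $O(c)$ passes. Hence their nearly quadratic bound cannot extend to many passes. They leave the power of multi-pass algorithms, "even if with just two or three passes", as an open problem [ASY25, Section 1.2].

There is a simple obstacle to proving lower bounds here. If the edges are split between two players and each share is $q$-colorable, then their union is $q^2$-colorable. Two-party arguments therefore stop at $Q=q^2$. The known bounds left open that two semi-streaming passes can distinguish $\chi\le q$ from $\chi>q^2$ for every $q$.

### 1.1 Our Results and Techniques

We rule out such an algorithm, for much larger gaps and many more passes.

> **Main Result.** The following hold for randomized algorithms on insertion-only streams.
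>
> 1. For all constants $p\ge1$ and $q\ge 4p+2$, distinguishing $q$-colorable graphs from graphs with a clique of size $2^{\lfloor (q-2)/(2p)\rfloor}$ in $p$ passes requires $n^{1+\Omega(1)}$ space.
> 2. For every constant $c$ and every $q$ with $(\log\log n)^2\le q\le 2^{\sqrt{\log n}}$, a semi-streaming algorithm that distinguishes $\chi\le q$ from $\chi>q^c$ needs $\Omega(\log\log n)$ passes.

Thus no constant number of passes lets a semi-streaming algorithm break the exponential barrier of [ASY25]. The lower bounds apply even when a large chromatic number is promised to come from a clique. We do not determine the exact pass complexity, and our $q$ has to grow with $p$; see Section 5.

We start from a decomposition used in [ASY25]. The clique on $[b]^k$ is the union of $k$ graphs, each of which is $b$-colorable. We give these graphs to $k$ players and hide them so that $r$ rounds of simultaneous messages cannot detect them. In the absence of the clique, the whole construction is $b(r+1)$-colorable. A pass costs $k$ rounds, which yields a gap of $b(pk+1)$ versus $b^k$.

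The hiding follows the multi-party round elimination of Alon, Nisan, Raz, and Weinstein [ANRW15], where each player sees a special sub-instance among independently sampled fooling ones. We use the variant of Assadi [Ass17], in which the sub-instances overlap and a random relabeling decides which elements the players have in common (see also [DNO14]). As in the hierarchical embeddings of Assadi, Konrad, Naidu, and Sundaresan [AKNS24], we pack the sub-instances into a Ruzsa–Szemerédi-type structure and make many of them special at once. Two difficulties are particular to our problem.

The first is that the fooling edges must remain colorable, although $k$ unrelated $b$-colorable graphs can together require $b^k$ colors. We relabel the vertices so that the players share *only* the vertices of the special sub-instances. Every fooling edge then has an endpoint that belongs to a single player. One palette of $b$ new colors serves all these endpoints, for all players together.

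The second is that the players' inputs in a sub-instance are correlated, and a player may send far more bits than there are special sub-instances. We need a direct-sum argument that tolerates both facts. Adapting the set-disjointness distribution of Bar-Yossef, Jayram, Kumar, and Sivakumar [BJKS04], we mix in, at every level, sub-instances in which only one player is present. These let us track two quantities through the recursion: the conditional information cost, and how well the first $i$ rounds reveal whether a player is present. Descending one level divides the first by the number of special sub-instances, up to a factor $k+1$, and advances the second by one round.

### 1.2 Other Related Work

Thoumi [Tho26] recently sharpened the one-pass bounds for small gaps, such as $q$ versus $(q-1)^2$. Halldórsson, Sun, Szegedy, and Wang [HSSW12] proved multi-pass lower bounds for approximating the clique number. As noted in [ASY25], their instances have essentially the same chromatic number in both cases.

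Another line of work finds colorings whose existence is guaranteed by the maximum degree [ACK19] or the degeneracy [BCG20]. These parameters can be far larger than the chromatic number.

## 2 Preliminaries

**Notation.** We write $[a]=\{1,\dots,a\}$, and logarithms are in base 2. For a $k$-tuple $\lambda$, the tuple $\lambda_{-j}$ omits the $j$-th entry. Total variation distance is denoted by $\|P-P'\|$. We identify a fixed input with the point mass on it.

**Packings.** We use the following version of a Ruzsa–Szemerédi graph [RS78]. It is closely related to the constructions in [AKNS24, ASY25].

**Definition 2.1.** An *$(m,t,R)$-packing of width $b$* consists of tuples $(z_1(u,h),\dots,z_b(u,h))\in[m]^b$, one for each *direction* $u\in[t]$ and *position* $h\in[R]$. With $Z_i(u):=\{z_i(u,h):h\in[R]\}$, we require:

1. $|Z_i(u)|=R$ for all $i$ and $u$;
2. if $i\ne i'$, $z_i(u',h)\in Z_i(u)$, and $z_{i'}(u',h)\in Z_{i'}(u)$, then $u'=u$.

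The next lemma uses Behrend's sphere argument [Beh46].

**Lemma 2.2.** *For all integers $b\ge2$, $d\ge3$, and $A\ge bd$, there is a packing of width $b$ with $m\le 3A^{2d}$, $t=A^{d-3}$, and $R=A^{2d-4}$.*

*Proof.* The squared norm of a vector in $[A]^d$ lies in $[A^3]$. So there are distinct $y_1,\dots,y_t\in[A]^d$ of equal norm. For each $u$, the function $x\mapsto\langle x,y_u\rangle$ maps $[A^2]^d$ into $[A^4]$. Hence it is constant on some $R$ distinct points $x_{u,1},\dots,x_{u,R}$. Set
$$z_i(u,h):=x_{u,h}+i\cdot y_u\in[A^2+bA]^d .$$
This box has $m=A^{2d}(1+b/A)^d\le 3A^{2d}$ points, and property 1 is immediate.

For property 2, suppose $x_{u',h}+iy_{u'}=x_{u,h_1}+iy_u$ and $x_{u',h}+i'y_{u'}=x_{u,h_2}+i'y_u$. Subtracting gives $(i'-i)(y_{u'}-y_u)=x_{u,h_2}-x_{u,h_1}$, and the right side is orthogonal to $y_u$. So $\langle y_{u'},y_u\rangle=\langle y_u,y_u\rangle$. The two vectors have equal norm, so they coincide. ∎

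### 2.1 Communication Model

The edges of a graph on a known vertex set are partitioned among $k$ players. In each of $r$ rounds, the players simultaneously write messages of predetermined lengths on a blackboard. A message may depend on the sender's input, the earlier rounds, and random coins. The answer is a function of the transcript and any public coins. The *cost* is the total number of bits written. A protocol or algorithm *distinguishes* two classes of graphs if it names the right class with probability at least $2/3$ on every input from either class.

Fix a protocol that uses only private coins. If the inputs are drawn independently from $\lambda=(\lambda_1,\dots,\lambda_k)$, we write $\Pi^i(\lambda)$ for the law of the first $i$ rounds of the transcript.

The first part of the next lemma is a total variation form of the usual cut-and-paste property [BJKS04, Jay09]. The second part is where simultaneity enters.

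**Lemma 2.3.** *Let $\lambda$ and $\eta$ be tuples of input distributions.*

1. $\displaystyle\|\Pi^i(\lambda)-\Pi^i(\eta)\|\le\sum_{j=1}^k\|\Pi^i(\lambda_j,\eta_{-j})-\Pi^i(\eta)\|.$
2. *For $i<r$ and any other input distribution $\lambda_j'$ of player $j$,*
$$\begin{aligned}\|\Pi^{i+1}(\lambda_j,\lambda_{-j})-\Pi^{i+1}(\lambda'_j,\lambda_{-j})\|\le{}&\|\Pi^{i+1}(\lambda_j,\eta_{-j})-\Pi^{i+1}(\lambda'_j,\eta_{-j})\|\\&+\|\Pi^{i}(\lambda_j,\lambda_{-j})-\Pi^{i}(\lambda_j,\eta_{-j})\|\\&+\|\Pi^{i}(\lambda'_j,\lambda_{-j})-\Pi^{i}(\lambda'_j,\eta_{-j})\|.\end{aligned}$$

*Proof.* An $i$-round transcript $\tau$ occurs exactly when each player's input and coins are consistent with it. These $k$ events are independent, so $\tau$ has probability $\prod_j g_j(\tau,\lambda_j)$ for some functions $g_j$. Moreover, given $\tau$, the players' (input, coins) pairs remain independent, and the law of the $j$-th pair depends only on $\tau$ and $\lambda_j$.

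For part 1, draw $\tau\sim\Pi^i(\eta)$ and put $f_j=g_j(\tau,\lambda_j)/g_j(\tau,\eta_j)$. Then
$$\|\Pi^i(\lambda)-\Pi^i(\eta)\|=\mathbb E\Big(1-\prod_jf_j\Big)_+\le\sum_j\mathbb E(1-f_j)_+ ,$$
and the $j$-th term equals $\|\Pi^i(\lambda_j,\eta_{-j})-\Pi^i(\eta)\|$.

For part 2, let $\widehat\Pi(\lambda)$ be the joint law of the first $i$ rounds and player $j$'s message in round $i+1$. The conditional independence above has two consequences.

- If two tuples agree outside $j$, the other players' next messages are generated from $\tau$ by the same rule under both. So their distance under $\Pi^{i+1}$ equals their distance under $\widehat\Pi$.
- If two tuples agree at $j$, player $j$'s next message is generated from $\tau$ by the same rule under both. So their distance under $\widehat\Pi$ equals their distance under $\Pi^i$.

Now apply the triangle inequality for $\widehat\Pi$ along the sequence $(\lambda_j,\lambda_{-j})$, $(\lambda_j,\eta_{-j})$, $(\lambda'_j,\eta_{-j})$, $(\lambda'_j,\lambda_{-j})$. ∎

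### 2.2 Tools from Information Theory

We write $I(\,\cdot\,;\,\cdot\mid\cdot\,)$ for conditional mutual information. We use the chain rule, data processing, the convexity of total variation distance, and two further standard facts [CT06].

**Fact 2.4.** *If $U_1,\dots,U_R$ are independent given $C$, then $\sum_h I(U_h;B\mid C)\le I(U_1,\dots,U_R;B\mid C)$.*

**Fact 2.5** (Pinsker's inequality, averaged)**.** *If $P_x$ is the law of $B$ given $U=x$ and $\bar P$ is the law of $B$, then $\mathbb E\,\|P_U-\bar P\|\le\sqrt{I(U;B)/2}$.*

## 3 Warm Up: Hiding Instances for One Round

This section describes a single step of the construction. It hides many small instances inside a larger one, at the price of $b$ colors. Throughout, $k\ge2$ and $b\ge2$ are fixed.

A *family* consists of:

- a vertex set $V$, where each vertex $v$ carries a string $a(v)=(a_1(v),\dots,a_k(v))\in[b]^k$;
- for each player $j$, a finite input set $\mathcal X_j$ and a graph $G_j(x)$ on $V$ for each $x\in\mathcal X_j$.

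We require that the endpoints of every edge of $G_j(x)$ have strings that first differ in coordinate $j$. Consequently, different players never hold the same edge, and the $j$-th digit is a proper $b$-coloring of $G_j(x)$.

Each player also has the input $\bot$, meaning that the player is *absent*, and $G_j(\bot)$ has no edges. An *instance* is a tuple $x$ with $x_j\in\mathcal X_j\cup\{\bot\}$. Its graph is $G(x)=\bigcup_jG_j(x_j)$. We also write $\bot$ for a tuple of absent players.

### 3.1 A Lifted Input Distribution

Fix a family, an $(m,t,R)$-packing of width $b$, and an integer $M\ge km$. The *lifted family* has vertex set $V\times[M]$, and the vertex $(v,w)$ carries the string $a(v)$. An input of player $j$ is a pair $(\phi,T)$, where:

- the *labeling* $\phi=(\phi_a)_{a\in[b]^k}$ consists of injections $\phi_a:[m]\to[M]$;
- the *table* $T$ has a *cell* $T(u,h)\in\mathcal X_j\cup\{\bot\}$ for each $(u,h)\in[t]\times[R]$.

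The graph of this input is the union, over all $(u,h)$, of the image of $G_j(T(u,h))$ under the map
$$v\ \longmapsto\ \Big(v,\ \phi_{a(v)}\big(z_{a_j(v)}(u,h)\big)\Big).\tag{1}$$
These maps are injective and preserve strings, so the result is again a family.

We next correlate the labelings so that the players agree on the cells of one direction. Fix disjoint sets $B_1,\dots,B_k\subseteq[M]\setminus[R]$ of size $m-R$. For all $j,u,i$, fix an injection $\iota_{j,u,i}:[m]\to[M]$ that sends $z_i(u,h)$ to $h$ for every $h\in[R]$ and sends all other points into $B_j$.

Given a direction $u^\star$ and permutations $\rho=(\rho_a)_{a\in[b]^k}$ of $[M]$, the labeling of player $j$ is
$$\phi_{j,a}:=\rho_a\circ\iota_{j,u^\star,a_j}.\tag{2}$$
An instance with these labelings, and with any tables $T_1,\dots,T_k$, is called *glued*. Its *special sub-instances* are
$$Y^h:=\big(T_1(u^\star,h),\dots,T_k(u^\star,h)\big),\qquad h\in[R].$$

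**Lemma 3.1.** *The graph $G$ of a glued instance contains a copy of every $G(Y^h)$, and $\chi(G)\le b+\max_h\chi(G(Y^h))$.*

*Proof.* Define
$$W_h=\{(v,\rho_{a(v)}(h)):v\in V\},\qquad P_j=\{(v,\rho_{a(v)}(w)):v\in V,\ w\in B_j\}.$$
All these sets are pairwise disjoint. Let $W=\bigcup_hW_h$. Every edge of player $j$ has both endpoints in $W\cup P_j$.

For the cell $(u^\star,h)$, the map (1) is $v\mapsto(v,\rho_{a(v)}(h))$, whichever player uses it. So $W_h$ carries a copy of $G(Y^h)$.

Suppose an edge of player $j$, coming from a cell $(u,h)$, has both endpoints in $W$. Let $i\ne i'$ be their $j$-th digits. By (2), we have $z_i(u,h)\in Z_i(u^\star)$ and $z_{i'}(u,h)\in Z_{i'}(u^\star)$. Hence $u=u^\star$. Thus $G[W]$ is exactly the disjoint union of the graphs $G(Y^h)$.

Color $G[W]$ optimally. Then take $b$ new colors, and color each vertex of $P_j$ by its $j$-th digit. An edge with no endpoint in $W$ belongs to some player $j$ and lies inside $P_j$, so it is properly colored. An edge with one endpoint in $W$ joins the two palettes. All remaining vertices are isolated. ∎

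Now let $\mathcal D$ be a distribution on pairs $(Y,E)$. Here $Y$ is an instance of the original family, and $E$ is an auxiliary variable such that $Y_1,\dots,Y_k$ are independent given $E$. Let $\kappa_j$ be the law of $Y_j$.

> **Distribution $\mathrm{Lift}(\mathcal D)$.**
>
> 1. Choose $u^\star\in[t]$ and the permutations $\rho_a$ independently and uniformly. Define the labelings by (2).
> 2. For each $h\in[R]$ independently, draw $(Y^h,E^h)\sim\mathcal D$, and set $T_j(u^\star,h)=Y^h_j$ for all $j$.
> 3. For all $j$, $u\ne u^\star$, and $h$, draw $T_j(u,h)\sim\kappa_j$ independently.
> 4. Output the instance $X$ with $X_j=(\phi_j,T_j)$, and the auxiliary variable $F=(u^\star,\rho,E^1,\dots,E^R)$.

**Observation 3.2.** *Given $F$, the labelings are fixed and all cells of all players are independent. In particular, $X_1,\dots,X_k$ are independent given $F$.*

**Observation 3.3.** *Each $X_j$ is independent of $u^\star$. It consists of independent uniform injections $\phi_{j,a}$ and, independently of them, cells that are i.i.d. with law $\kappa_j$.*

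The second observation holds because, for every fixed $u^\star$, each map in (2) is a fixed injection followed by its own uniform permutation.

### 3.2 What One Player Can Reveal

A player who acts alone cannot concentrate on the special direction.

**Lemma 3.4.** *Let $(X,F)\sim\mathrm{Lift}(\mathcal D)$, and let $\Pi$ be a function of $X_j$ and of independent random coins. Then*
$$\sum_{h=1}^R I(Y^h_j;\Pi\mid F)\le\frac1t\,I(X_j;\Pi).$$

*Proof.* Write $X_j=(\phi,T)$, and let $T_u$ be the row of $T$ in direction $u$. Then $T_{u^\star}=(Y^1_j,\dots,Y^R_j)$, and
$$\sum_hI(Y^h_j;\Pi\mid F)\le I(T_{u^\star};\Pi\mid F)\le I(T_{u^\star},F;\Pi\mid u^\star,\phi)=I(T_{u^\star};\Pi\mid u^\star,\phi).$$
The first step is Fact 2.4. The second holds because $F$ determines $(u^\star,\phi)$. For the third, note that given $(u^\star,\phi,T_{u^\star})$, the other rows and the coins are independent of $F$.

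By Observation 3.3, $u^\star$ is uniform and independent of $(X_j,\Pi)$, and the rows are independent given $\phi$. So by Fact 2.4 again,
$$I(T_{u^\star};\Pi\mid u^\star,\phi)=\frac1t\sum_uI(T_u;\Pi\mid\phi)\le\frac1t\,I(T;\Pi\mid\phi)\le\frac1t\,I(X_j;\Pi).\qquad∎$$

For instance, a first-round message of $s$ bits carries at most $s/(tR)$ bits about a typical special cell. Once the first round is over, the players may have compared their labelings and learned $u^\star$. To withstand more rounds, we make the special sub-instances lifted instances themselves.

## 4 Main Result: A Lower Bound for Multi-Round Protocols

**Theorem 1.** *Let $r\ge1$ and $k,b\ge2$ be integers, let $L=22r\cdot3^r$, and let $n\ge(Lb^k)^L$. Every randomized $r$-round $k$-player protocol that distinguishes $b(r+1)$-colorable $n$-vertex graphs from those containing a clique of size $b^k$ has cost greater than $\frac12n^{1+1/L}$.*

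### 4.1 Hard Input Distributions for $r$-Round Protocols

**Parameters.** Let $N_0=1$, and for $\ell\in[r]$ let
$$d_\ell=N_{\ell-1}+20r,\qquad N_\ell=N_{\ell-1}+2d_\ell+1 .$$
Then $N_\ell=3N_{\ell-1}+40r+1$, so $N:=N_r\le L$. Put $A=\lfloor n^{1/N}\rfloor$. The assumption on $n$ gives $A\ge Lb^k$. In particular, $A$ is at least each of $b^k$, $bd_\ell$, $3k$, $2(N+1)$, $r$, and $8$.

At level $\ell\in[r]$ we use the packing of Lemma 2.2 with $d=d_\ell$, and we set
$$t_\ell=A^{d_\ell-3},\qquad R_\ell=A^{2d_\ell-4},\qquad M_\ell=A^{2d_\ell+1}=A^5R_\ell .$$
Since $A\ge3k$, the requirement $M_\ell\ge km$ holds.

**Families.** The level-$0$ family has vertex set $[b]^k$, with $a(v)=v$, and each player has the single input $1$. The graph $G_j(1)$ consists of all pairs of strings that first differ in coordinate $j$. Thus $G(1,\dots,1)$ is a clique of size $b^k$.

The level-$\ell$ family is the lift of the level-$(\ell-1)$ family. It has at most $A^{N_\ell}$ vertices. We pad the level-$r$ family with isolated vertices to reach $n$.

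**Distributions.** We define input distributions $\mu^\ell_j$ for the individual players, and two distributions $\mathcal R_\ell$ and $\mathcal D_\ell$ on instances with auxiliary variables.

At level $0$, let $\mu_j^0$ be the point mass on $1$. Under $\mathcal R_0$, all players are absent and $F$ is constant. For $\ell\ge1$, let $\mathcal R_\ell=\mathrm{Lift}(\mathcal D_{\ell-1})$, and let $\mu^\ell_j$ be the law of $X_j$ under $\mathcal R_\ell$. At every level, put $\sigma^\ell_j=\frac12\delta_\bot+\frac12\mu^\ell_j$, where $\delta_\bot$ is the point mass on $\bot$.

> **Distribution $\mathcal D_\ell$.** Choose a *type* uniformly from $\{0,1,\dots,k\}$.
>
> - For type $0$, draw $(X,F)\sim\mathcal R_\ell$ and set $E=(0,F)$.
> - For type $j\ge1$, draw $X_j\sim\sigma^\ell_j$, make all other players absent, and set $E=j$.

By Observation 3.2, the inputs are independent given $E$, so the next lift is well defined.

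**Observation 4.1.** *Under $\mathcal D_\ell$, each of the events $X_j=\bot$ and $X_j\ne\bot$ has probability at least $\frac1{2(k+1)}$. Given $X_j\neq\bot$, the law of $X_j$ is $\mu^\ell_j$.*

For $\ell\ge1$, a *context* is a tuple
$$\omega=\big(h,\ u^\star,\ \rho,\ (E^{h'})_{h'\ne h}\big),$$
where $h$ is uniform in $[R_\ell]$ and the other entries are drawn, independently of $h$, as in $\mathcal R_\ell$. For a level-$(\ell-1)$ input $y$ of player $j$, possibly $\bot$, let $\nu_{j,\omega}(y)$ be the following distribution on level-$\ell$ inputs:

- the labeling is given by (2), and the cell $(u^\star,h)$ holds $y$;
- each cell $(u^\star,h')$ with $h'\ne h$ is drawn from player $j$'s marginal in $\mathcal D_{\ell-1}$ conditioned on $E=E^{h'}$;
- every other cell is drawn from player $j$'s marginal in $\mathcal D_{\ell-1}$.

All these draws are independent. Under $\mathcal R_\ell$, given $\omega$, $E^h$, and $Y^h=(y_1,\dots,y_k)$, the players' inputs are independent with laws $\nu_{j,\omega}(y_j)$.

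We can now define the two distributions that a protocol must tell apart.

> **Distributions $\mathcal C_\ell$ (colorable) and $\mathcal K_\ell$ (clique).** Under $\mathcal C_0$ all inputs are $\bot$, and under $\mathcal K_0$ all inputs are $1$. For $\ell\ge1$, draw a context $\omega$. Independently, draw $y$ from $\mathcal C_{\ell-1}$ or from $\mathcal K_{\ell-1}$, respectively. Then draw the inputs $X_j\sim\nu_{j,\omega}(y_j)$ independently.

**Lemma 4.2.** *Every instance in the support of $\mathcal C_\ell$ or $\mathcal D_\ell$ is $b(\ell+1)$-colorable. Every instance in the support of $\mathcal K_\ell$ contains a clique of size $b^k$.*

*Proof.* An instance with at most one player present is $b$-colorable. This covers $\mathcal C_0$, $\mathcal D_0$, and the nonzero types of every $\mathcal D_\ell$.

For $\ell\ge1$, an instance from $\mathcal R_\ell$ or $\mathcal C_\ell$ is glued, and each of its special sub-instances lies in the support of $\mathcal D_{\ell-1}$ or $\mathcal C_{\ell-1}$. By induction and Lemma 3.1, it is $(b+b\ell)$-colorable.

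The instance $\mathcal K_0$ is a clique of size $b^k$. An instance from $\mathcal K_\ell$ is glued and has a special sub-instance from $\mathcal K_{\ell-1}$, so it contains such a clique by Lemma 3.1. ∎

### 4.2 The Lower Bound for These Distributions

Let $\pi$ be an $r$-round private-coin protocol on level-$\ell$ inputs, including $\bot$, and let $\Pi$ be its transcript. We associate three quantities with $\pi$.

- The *advantage* $\mathrm{adv}(\pi)$ is the total variation distance between the laws of $\Pi$ under $\mathcal C_\ell$ and under $\mathcal K_\ell$.
- The *information cost* is $\mathrm{IC}(\pi)=I(X;\Pi\mid E)$, where $(X,E)\sim\mathcal D_\ell$.
- For $0\le i\le r$, the *leakage* of the first $i$ rounds is
$$\mathrm{leak}_i(\pi)=\sum_{j=1}^k\ \mathop{\mathbb E}_{x\sim\mu_j^\ell}\Delta^i_j(x),\qquad\text{where }\ \Delta_j^i(x)=\|\Pi^i(x,\bot_{-j})-\Pi^i(\bot)\|.$$

Here $(x,\bot_{-j})$ is the instance in which player $j$ holds $x$ and everyone else is absent.

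The plan is as follows. At level $r$, the leakage of zero rounds is zero. We descend one level at a time, and each descent keeps the leakage small for one more round. At level $0$, the entire transcript has small leakage, and this bounds the advantage.

**Claim 4.3.** *At level $0$, $\mathrm{adv}(\pi)\le\mathrm{leak}_r(\pi)$.*

*Proof.* Apply Lemma 2.3(1) with $\lambda=(1,\dots,1)$ and $\eta=\bot$. ∎

For $\ell\ge1$, the descent is the following protocol.

> **Protocol $\pi_\omega$, on level-$(\ell-1)$ inputs.** Player $j$, holding $y_j$, privately draws $X_j\sim\nu_{j,\omega}(y_j)$. The players then run $\pi$ on $X$.

For each fixed $\omega$, this is an $r$-round private-coin protocol.

**Lemma 4.4.** *We have $\mathrm{adv}(\pi)\le\mathbb E_\omega\,\mathrm{adv}(\pi_\omega)$ and $\mathbb E_\omega\,\mathrm{IC}(\pi_\omega)\le(k+1)\,\mathrm{IC}(\pi)/R_\ell$.*

*Proof.* The transcript of $\pi$ under $\mathcal C_\ell$ is the mixture, over $\omega$, of the transcripts of $\pi_\omega$ under $\mathcal C_{\ell-1}$. The same holds for $\mathcal K_\ell$. The first inequality follows by convexity.

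For the second, running $\pi_\omega$ on $\mathcal D_{\ell-1}$ with a random $\omega$ is the same as running $\pi$ on $\mathcal R_\ell$ and regarding $(Y^h,E^h)$ as the input, for a uniform $h$. Hence, under $\mathcal R_\ell$,
$$\mathbb E_\omega\,\mathrm{IC}(\pi_\omega)=\frac1{R_\ell}\sum_hI(Y^h;\Pi\mid F)\le\frac1{R_\ell}\,I(X;\Pi\mid F).$$
The inequality uses Fact 2.4 and the fact that $X$ and $F$ determine every $Y^h$. Type $0$ has probability $1/(k+1)$ in $\mathcal D_\ell$, so $I(X;\Pi\mid F)\le(k+1)\,\mathrm{IC}(\pi)$. ∎

The next lemma is the round-elimination step.

**Lemma 4.5.** *For $0\le i<r$,*
$$\mathbb E_\omega\,\mathrm{leak}_{i+1}(\pi_\omega)\le 8k(k+1)\cdot\mathrm{leak}_i(\pi)+2k(k+1)\sqrt{\frac{\mathrm{IC}(\pi)}{t_\ell R_\ell}}.$$

*Proof.* Fix a player $j$. Abbreviate $\nu_{j,\omega}$ by $\nu_j$, and let $\nu_{-j}=(\nu_{j',\omega}(\bot))_{j'\ne j}$. All transcript laws below refer to $\pi$. The contribution of player $j$ to $\mathrm{leak}_{i+1}(\pi_\omega)$ is the expectation, over $y\sim\mu_j^{\ell-1}$, of
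$$\|\Pi^{i+1}(\nu_j(y),\nu_{-j})-\Pi^{i+1}(\nu_j(\bot),\nu_{-j})\| .$$
By Lemma 2.3(2) with $\eta=\bot$, this distance is at most $\alpha(\omega,y)+\beta(\omega,y)+\beta(\omega,\bot)$, where
$$\begin{aligned}\alpha(\omega,y)&=\|\Pi^{i+1}(\nu_j(y),\bot_{-j})-\Pi^{i+1}(\nu_j(\bot),\bot_{-j})\|,\\ \beta(\omega,y)&=\|\Pi^{i}(\nu_j(y),\nu_{-j})-\Pi^{i}(\nu_j(y),\bot_{-j})\|.\end{aligned}$$
The term $\beta$ is the price of removing the other players, and it involves only $i$ rounds. The term $\alpha$ concerns player $j$ acting alone. We bound them separately.

**Claim 4.6.** *Both $\mathbb E_{\omega,y}\,\beta(\omega,y)$ and $\mathbb E_\omega\,\beta(\omega,\bot)$ are at most $4(k+1)\,\mathrm{leak}_i(\pi)$.*

*Proof.* Compare each of the two laws in $\beta$ with $\Pi^i(\bot)$. By Lemma 2.3(1) and convexity, for every $y$, including $\bot$,
$$\beta(\omega,y)\le2\mathop{\mathbb E}_{x\sim\nu_j(y)}\Delta^i_j(x)+\sum_{j'\ne j}\ \mathop{\mathbb E}_{x\sim\nu_{j'}(\bot)}\Delta^i_{j'}(x).\tag{3}$$
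Fix $u^\star$ and $h$, and average over the rest of $\omega$. By Observations 3.3 and 4.1:

- for any player $j'$, the average of $\nu_{j'}(\bot)$ is $\mu^\ell_{j'}$ conditioned on the cell $(u^\star,h)$ being $\bot$;
- if we also average over $y\sim\mu_j^{\ell-1}$, the average of $\nu_j(y)$ is $\mu^\ell_j$ conditioned on this cell not being $\bot$.

Each of these events has probability at least $\frac1{2(k+1)}$. The functions $\Delta^i_{j'}$ are nonnegative, so conditioning increases their expectations by a factor of at most $2(k+1)$. Substituting into (3) proves the claim. ∎

**Claim 4.7.** $\ \mathbb E_{\omega,y}\,\alpha(\omega,y)\le2(k+1)\sqrt{\mathrm{IC}(\pi)/(t_\ell R_\ell)}$.

*Proof.* Draw $(X,F)\sim\mathcal R_\ell$. Let $\Pi^\circ$ be the full transcript of $\pi$ on $(X_j,\bot_{-j})$.

We first bound $I(X_j;\Pi^\circ)$. Under $\mathcal D_\ell$, the type is $j$ with probability $1/(k+1)$. Given this type, player $j$ is present with probability $1/2$, and then holds a sample of $\mu^\ell_j$. Presence is a function of the input, so by the chain rule, conditioning on it cannot increase the information about the input. Therefore
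$$I(X_j;\Pi^\circ)\le2(k+1)\,\mathrm{IC}(\pi).\tag{4}$$

Next, fix a context $\omega$. Let $S\sim\sigma_j^{\ell-1}$, and let $J_\omega$ be the mutual information between $S$ and the full transcript of $\pi$ on $(\nu_j(S),\bot_{-j})$. Under $\mathcal R_\ell$, the event $E^h=j$ has probability $1/(k+1)$ and is independent of $\omega$. Given $\omega$ and this event, $Y_j^h$ has law $\sigma_j^{\ell-1}$, and $X_j$ is drawn from $\nu_j(Y^h_j)$. Keeping only this event in each conditional information term gives
$$\frac{\mathbb E_\omega J_\omega}{k+1}\le\frac1{R_\ell}\sum_hI(Y^h_j;\Pi^\circ\mid F).$$
By Lemma 3.4 and (4), it follows that
$$\mathbb E_\omega J_\omega\le\frac{2(k+1)^2\,\mathrm{IC}(\pi)}{t_\ell R_\ell}.\tag{5}$$

Finally, let $P_y$ be the law of the full transcript on $(\nu_j(y),\bot_{-j})$, and let $\bar P=\mathbb E\,P_S$. Truncating a transcript does not increase distances. So, with $y\sim\mu_j^{\ell-1}$,
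$$\mathbb E_y\,\alpha(\omega,y)\le\mathbb E_y\|P_y-\bar P\|+\|P_\bot-\bar P\|=2\,\mathbb E\,\|P_S-\bar P\|\le\sqrt{2J_\omega},$$
where the last step is Fact 2.5. Average over $\omega$, and apply Jensen's inequality and (5). ∎

Adding the bounds of Claims 4.6 and 4.7, and summing over the $k$ players, proves Lemma 4.5. ∎

*Proof of Theorem 1.* Suppose a protocol of cost $s\le A^{N+1}$ distinguishes the two classes. By Lemma 4.2, the probability that it reports a clique is larger under $\mathcal K_r$ than under $\mathcal C_r$ by at least $1/3$. Fixing its coins, we obtain a deterministic protocol $\pi^{(r)}$ on level-$r$ inputs with $\mathrm{adv}(\pi^{(r)})\ge1/3$.

For $\ell=r,\dots,1$, let $\pi^{(\ell-1)}=(\pi^{(\ell)})_\omega$ for a fresh random context $\omega$. Taking expectations over these contexts, define
$$C_\ell=\mathbb E\,\mathrm{IC}(\pi^{(\ell)}),\qquad\Lambda_\ell=\mathbb E\,\mathrm{leak}_{r-\ell}(\pi^{(\ell)}).$$
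We have $C_r\le s$ and $\Lambda_r=0$.

By Lemma 4.4 and $k+1\le A$, we get $C_\ell\le sA^r/\prod_{i>\ell}R_i$. Also,
$$A^N=A^{N_{\ell-1}}\prod_{i\ge\ell}M_i\le A^{N_{\ell-1}+5r}\prod_{i\ge\ell}R_i .$$
Hence, for every $\ell\in[r]$,
$$\frac{C_\ell}{t_\ell R_\ell}\le A^{\,1+r+N_{\ell-1}+5r-(d_\ell-3)}=A^{4-14r}\le A^{-10r}.$$

Since $8k(k+1)\le A^3$, Lemma 4.5 and Jensen's inequality give
$$\Lambda_{\ell-1}\le A^3\big(\Lambda_\ell+A^{-5r}\big).$$
Unrolling this recursion yields $\Lambda_0\le rA^{3r}A^{-5r}\le1/A$. By Lemma 4.4 and Claim 4.3,
$$\tfrac13\le\mathrm{adv}(\pi^{(r)})\le\mathbb E\,\mathrm{adv}(\pi^{(0)})\le\Lambda_0\le\tfrac1A,$$
which contradicts $A\ge8$.

So $s>A^{N+1}$. Because $A\ge2(N+1)$, we have $n^{1+1/N}\le(A+1)^{N+1}\le2A^{N+1}$. The theorem follows from $N\le L$. ∎

### 4.3 From Rounds to Passes

The following theorem is the formal version of the Main Result.

**Theorem 2.** *Consider randomized $p$-pass algorithms on insertion-only streams of simple $n$-vertex graphs.*

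1. *If $4p+2\le q\le\frac13\log\log n$, then distinguishing $q$-colorable graphs from graphs with a clique of size $2^{\lfloor(q-2)/(2p)\rfloor}$ requires more than $n^{1+4^{-q}}/q$ bits of space.*
2. *Fix an integer $c\ge1$, and let $n$ be sufficiently large. If $(\log\log n)^2\le q\le2^{\sqrt{\log n}}$ and $p\le\frac{\log\log n}{30c}$, then distinguishing $q$-colorable graphs from graphs with a clique of size greater than $q^c$ requires at least $n\cdot2^{(\log n)^{3/4}}$ bits of space.*

*Proof.* An algorithm with $S$ bits of space gives a $k$-player protocol with $r=pk$ rounds and cost $rS$. The stream lists the edges of players $1,\dots,k$ in this order. In each round, one player runs the algorithm on its edges and posts the memory state, while the others stay silent. The algorithm's randomness is public. Whenever Theorem 1 applies, we therefore have
$$S>\frac{n^{1+1/L}}{2r}.\tag{6}$$

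For part 1, take $b=2$ and $k=\lfloor(q-2)/(2p)\rfloor\ge2$. Then $b(r+1)\le q$. Since $q\ge6$, we have $L\le11q\cdot3^{q/2}\le4^q$. Moreover,
$$(Lb^k)^L\le2^{3q\cdot4^q}\le2^{8^q}\le n .$$
So (6) applies, and $2r\le q$ gives the stated bound.

For part 2, take $b=\lfloor\sqrt q\rfloor$ and $k=3c$. Then $r\le\frac1{10}\log\log n$. For large $n$ we have $r+1\le b$, and hence $b(r+1)\le q$. Also $b^3\ge(b+1)^2>q$, so $b^k>q^c$. Finally, $L\le(\log n)^{1/5}$ for large $n$, which gives
$$\log\big((Lb^k)^L\big)\le(\log n)^{1/5}\Big(\log\log n+\tfrac{3c}2\sqrt{\log n}\Big)\le\log n .$$
By (6), $S>n\cdot2^{(\log n)^{4/5}}/\log\log n\ge n\cdot2^{(\log n)^{3/4}}$. ∎

## 5 Conclusion

We showed that the exponential gap for estimating the chromatic number in near-linear space persists for every constant number of passes, and that any polynomial gap requires $\Omega(\log\log n)$ semi-streaming passes. This addresses the multi-pass question of [ASY25]: two or three passes reduce the space below quadratic, but no constant number of passes reduces it to near-linear.

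Two questions remain open. First, each level of our construction uses new colors, so our bounds say nothing about 3-colorable graphs, or about any fixed $q$ once the number of passes exceeds $q$. Can a constant number of semi-streaming passes distinguish 3-colorable graphs from graphs of large constant chromatic number? Second, we do not know whether any polylogarithmic number of semi-streaming passes suffices to distinguish $\chi\le q$ from $\chi>q^c$ for some constant $c$.

## References

[ACK19] S. Assadi, Y. Chen, and S. Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. *SODA*, 2019.

[ACKP21] A. Abboud, K. Censor-Hillel, S. Khoury, and A. Paz. Smaller cuts, higher lower bounds. *ACM Transactions on Algorithms*, 17(4), 2021.

[AKNS24] S. Assadi, C. Konrad, K. K. Naidu, and J. Sundaresan. $O(\log\log n)$ passes is optimal for semi-streaming maximal independent set. *STOC*, 2024. arXiv:2312.13178.

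[ANRW15] N. Alon, N. Nisan, R. Raz, and O. Weinstein. Welfare maximization with limited interaction. *FOCS*, 2015.

[Ass17] S. Assadi. Combinatorial auctions do need modest interaction. *EC*, 2017.

[ASY25] S. Assadi, J. Sundaresan, and H. Yazdanyar. Coloring graphs with few colors in the streaming model. arXiv:2510.18177, 2025.

[BCG20] S. K. Bera, A. Chakrabarti, and P. Ghosh. Graph coloring via degeneracy in streaming and other space-conscious models. *ICALP*, 2020.

[Beh46] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proceedings of the National Academy of Sciences*, 32(12), 1946.

[BJKS04] Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar. An information statistics approach to data stream and communication complexity. *Journal of Computer and System Sciences*, 68(4), 2004.

[CDK19] G. Cormode, J. Dark, and C. Konrad. Independent sets in vertex-arrival streams. *ICALP*, 2019.

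[CT06] T. M. Cover and J. A. Thomas. *Elements of Information Theory*, second edition. Wiley, 2006.

[DNO14] S. Dobzinski, N. Nisan, and S. Oren. Economic efficiency requires interaction. *STOC*, 2014.

[FKMSZ05] J. Feigenbaum, S. Kannan, A. McGregor, S. Suri, and J. Zhang. On graph problems in a semi-streaming model. *Theoretical Computer Science*, 348, 2005.

[HSSW12] M. M. Halldórsson, X. Sun, M. Szegedy, and C. Wang. Streaming and communication complexity of clique approximation. *ICALP*, 2012.

[Jay09] T. S. Jayram. Hellinger strikes back: A note on the multi-party information complexity of AND. *APPROX-RANDOM*, 2009.

[RS78] I. Z. Ruzsa and E. Szemerédi. Triple systems with no six points carrying three triangles. *Colloquia Mathematica Societatis János Bolyai*, 18, 1978.

[Tho26] S. Thoumi. Improved space bounds for promise graph coloring in adversarial streams. arXiv:2610.24644, 2026.
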